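\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\Dist}{\mathit{Dist}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of constant-factor approximation for the\\
Gromov--Hausdorff distance in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{Majhi2026} that the Gromov--Hausdorff distance
between finite planar sets can be approximated within a constant factor in polynomial time. Once the
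partners of a diameter pair have been guessed, each point receives two numbers: its coordinate along
the diameter, and its eccentricity with a penalty for displacement in that direction. An optimal
correspondence nearly preserves both numbers, and together they locate a point up to two
possibilities. Each point therefore has just two candidate matches, and 2-SAT makes the best
selection. The argument also lowers the ratio from about $356$ to $97$, and the number of operations
for $n$ points from $O(n^6)$ times a scale-dependent logarithm to $O(n^4\log n)$.
\end{abstract}

\smallskip
\noindent\textbf{ACM CCS:} Theory of computation $\rightarrow$ Computational geometry;
Approximation algorithms analysis.

\section{Introduction}
\label{sec:intro}

How much must one know about a point of a planar set in order to find its counterpart in a nearly
isometric set? We show that two numbers and one bit are enough. This gives a short proof that the
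\emph{Gromov--Hausdorff distance} in the plane has a polynomial-time constant-factor approximation
(Theorem~\ref{thm:main}), a result due to \citet{Majhi2026}.

Let $X, Y \subset \R^2$ be finite and nonempty, and write $\|\cdot\|$ for the Euclidean norm. A
\emph{correspondence} is a set $R \subseteq X \times Y$ in which every point of $X$ and every point
of $Y$ occurs. The \emph{discrepancy} of two pairs $(x_1, y_1), (x_2, y_2) \in X \times Y$ is
$\bigl|\,\|x_1 - x_2\| - \|y_1 - y_2\|\,\bigr|$, and the \emph{distortion} $\Dist(R)$ is the largest
discrepancy between two members of $R$. Then \citep[\S7.3]{BBI2001}
\[
\dGH(X, Y) = \tfrac12 \min_R \Dist(R).
\]

\paragraph{Prior work.}
On the line, \citet{MVW2024} approximate $\dGH$ within $\tfrac54$ by aligning the two sets with an
isometry. In the plane such an alignment can lose an unbounded factor \citep{ATV2001,Memoli2008}.
The planar problem was solved by \citet[Theorem~5.1]{Majhi2026}, whose proof is the only earlier one
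we know. For $\varepsilon \in (0,1]$, that algorithm finds a correspondence with ratio
$(1 + \varepsilon)K_0$, where $K_0 < 356$, in
$O(\varepsilon^{-1} n^6 \log(2 + D/\delta_{\min}))$ operations. Here $n = |X| + |Y|$,
$D = \diam X$, and $\delta_{\min}$ is the smallest nonzero discrepancy. It guesses the partners of a
diameter pair and the optimal distortion, and grows a window around every point. The analysis shows
that an optimal correspondence is almost rigid on each window, and controls all other matches of the
window by a chain argument. One sign per point is then chosen by 2-SAT.

We take the first and last steps from that work: the diameter frame, and the use of 2-SAT on signs
attached to the points of both sets. These have precedents in embedding with least additive error,
where \citet{HIL2003} use 2-SAT on the line and \citet{Badoiu2003} starts from a diameter pair in
the $\ell_1$ plane. We also draw on two standard ideas. The eccentricity
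$p \mapsto \max_w \|p - w\|$ is stable under correspondences \citep[see][]{Memoli2012}, and a
maximum taken with a linear penalty is Lipschitz, as in the extension formula of
\citet{McShane1934}.

\paragraph{Our contribution.}
We replace the windows, their rigidity, the chain argument and the guess of the distortion by one
explicit function. The proof has three steps.
\begin{enumerate}[leftmargin=*]
\item \emph{Signatures.} Let $\pi$ be the coordinate along the diameter pair, or along its guessed
  partners, and put
  \[
  e(p) = \max_w \bigl(\|p - w\| - 2\,|\pi(p) - \pi(w)|\bigr),
  \]
  where $w$ ranges over the set containing $p$. An optimal correspondence changes $\pi$ and $e$ by
  $O(\dGH)$ (Lemmas~\ref{lem:frame} and~\ref{lem:stable}).
\item \emph{Locality.} Each set is the union of two \emph{sheets}, and on either sheet points with
  close values of $(\pi, e)$ are close in the plane (Lemma~\ref{lem:locality}).
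\item \emph{Signs.} Each point takes as candidates its nearest neighbor, measured by $(\pi, e)$, in
  each sheet of the other set. Some selection of candidates has distortion $O(\dGH)$
  (Lemma~\ref{lem:signs}), and 2-SAT finds the best selection.
\end{enumerate}
The only outside result used is that the satisfiability of a 2-CNF formula can be decided, and a
satisfying assignment found, in linear time \citep{APT1979}.

\paragraph{Main result.}
In $O(n^4 \log n)$ arithmetic operations, Algorithm~\ref{alg:main} finds a correspondence $R$ with
\[
\dGH(X,Y) \;\le\; \tfrac12\Dist(R) \;\le\; 97\,\dGH(X,Y).
\]
The algorithm differs from Majhi's, and it meets both the ratio and the operation count of that
theorem for every $\varepsilon$ (Remark~\ref{rem:constants}).

\paragraph{Organization.}
Section~\ref{sec:obstruction} motivates the function $e$ with an example. The three steps occupy
Sections~\ref{sec:frame} and~\ref{sec:locality}, and Section~\ref{sec:main} deduces the theorem.
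Section~\ref{sec:open} records what remains open.

\section{An obstruction to reading heights}
\label{sec:obstruction}

The following variant of the three-point example of \citet[2.12]{ATV2001} serves only as
motivation. Take the two points $(\pm D/2, 0)$ and a finite column of points $(0, h)$, whose heights
$h$ run from $0$ to $t \le D/2$. Every distance from the column to an end point lies in
$[D/2,\, D/2 + t^2/D]$. So turning the column upside down, by $h \mapsto t - h$, has distortion at
most $t^2/D$, although it moves points by as much as $t$. For $t \ll D$ the height is thus far from
stable. The ordinary eccentricity is stable, but it is almost constant on the column.

Now take $\pi$ to be the first coordinate. For a point of the column, the penalty in $e$ removes the
two end points from consideration, leaving
\[
e(0, h) = \max(h,\, t - h).
\]
This value determines $h$ up to the flip. The next two sections show that $e$ behaves in much the
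same way on every planar set.

\section{Frames and signatures}
\label{sec:frame}

Exchanging the sets if necessary, assume $D := \diam X \ge \diam Y$. Assume also $D > 0$, since
otherwise both sets are single points. Fix an optimal correspondence $R^*$ and put
$\mu := \Dist(R^*) = 2\,\dGH(X,Y)$. Call $x$ and $y$ \emph{partners} if $(x, y) \in R^*$.

\paragraph{Frames.}
A \emph{frame} for an ordered pair of points $(a, b)$ at distance $\ell \ge 0$ is any orthonormal
coordinate system $(\pi, h)$ in which $a = (-\ell/2, 0)$ and $b = (\ell/2, 0)$. We allow $a = b$,
and we call $h$ the \emph{height}. Every point $z$ satisfies
\begin{equation}
\label{eq:projection}
\|z - a\|^2 - \|z - b\|^2 = 2\ell\,\pi(z).
\end{equation}
Fix $a, b \in X$ with $\|a - b\| = D$, and let $a', b' \in Y$ be partners of $a, b$. In this section
and the next, points of $X$ are written in a frame for $(a, b)$, and points of $Y$ in a frame for
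$(a', b')$. The first lemma is a version of \citet[Lemma~3.1(i)]{Majhi2026} that does not require
$\mu/D$ to be small.

\begin{lemma}[Frame]
\label{lem:frame}
If $(x, y) \in R^*$, then $|\pi(x) - \pi(y)| \le 3\mu$.
\end{lemma}

\begin{proof}
Let $D' := \|a' - b'\|$, so that $|D - D'| \le \mu$. If two numbers in $[0, D]$ differ by at most
$\mu$, their squares differ by at most $2D\mu$. Apply this to $\|x - a\|, \|y - a'\|$ and to
$\|x - b\|, \|y - b'\|$. By \eqref{eq:projection} we get $|D\pi(x) - D'\pi(y)| \le 2D\mu$. Also
$|\pi(y)| \le \|y - \tfrac12(a' + b')\| \le D$. Hence
\[
D\,|\pi(x) - \pi(y)| \;\le\; |D\pi(x) - D'\pi(y)| + |D' - D|\,|\pi(y)| \;\le\; 3D\mu. \qedhere
\]
\end{proof}

\begin{definition}[Signatures]
\label{def:signature}
Let $Z$ be $X$ or $Y$, with its frame. The \emph{penalized eccentricity} and the \emph{signature}
of $p \in Z$ are
\[
e(p) := \max_{w \in Z} \bigl(\|p - w\| - 2\,|\pi(p) - \pi(w)|\bigr),
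\qquad
\sigma(p) := \Bigl(\frac{\pi(p)}{3},\ \frac{e(p)}{13}\Bigr).
\]
A point $w$ attaining the maximum is a \emph{witness} for $p$. The choice $w = p$ shows that
$e(p) \ge 0$.
\end{definition}

\begin{lemma}[Stability]
\label{lem:stable}
If $(x, y) \in R^*$, then $\|\sigma(x) - \sigma(y)\|_\infty \le \mu$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:frame} handles the first coordinate. For the second, let $w$ be a witness for $x$
and $w'$ a partner of $w$. Then $\|y - w'\| \ge \|x - w\| - \mu$, and Lemma~\ref{lem:frame} gives
$|\pi(y) - \pi(w')| \le |\pi(x) - \pi(w)| + 6\mu$. So $e(y) \ge e(x) - 13\mu$. Starting from a
witness for $y$ gives $e(x) \ge e(y) - 13\mu$ in the same way.
\end{proof}

\section{Sheets and signs}
\label{sec:locality}

\begin{definition}[Sheets]
\label{def:sheets}
Let $Z$ be $X$ or $Y$. The \emph{sheet} $Z^+$ consists of the points $p \in Z$ that have a witness
$w$ with $h(w) \le h(p)$. The sheet $Z^-$ consists of those that have a witness with
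$h(w) \ge h(p)$.
\end{definition}

The sheets cover $Z$ and may overlap. Neither is empty, because $Z^+$ contains the highest points of
$Z$ and $Z^-$ the lowest. The penalty forces a point to see its witness in a steep direction, so on
$Z^+$ a move upward increases $e$ at a definite rate. This is the content of the next lemma.

\begin{lemma}[Locality]
\label{lem:locality}
If $p$ and $q$ lie in the same sheet of $Z$, then
$\|p - q\| \le 24\,\|\sigma(p) - \sigma(q)\|_\infty$.
\end{lemma}

\begin{proof}
Negating $h$ exchanges the sheets and preserves $\sigma$, so let $p, q \in Z^+$. Name them so that
$\Delta h := h(q) - h(p) \ge 0$, and put $\Delta\pi := \pi(q) - \pi(p)$. Take a witness $w$ for $p$
with $h(w) \le h(p)$. Write $p - w = \|p - w\|\,u$ for a unit vector $u = (u_\pi, u_h)$, choosing
$u = (0, 1)$ if $w = p$. Since $e(p) \ge 0$ we have $|u_\pi| \le \tfrac12$, and since $u_h \ge 0$ it
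follows that $u_h \ge \tfrac{\sqrt3}{2}$. Therefore
\[
\|q - w\| \;\ge\; \langle q - w, u\rangle \;=\; \|p - w\| + \langle q - p, u\rangle
\;\ge\; \|p - w\| + \tfrac{\sqrt3}{2}\,\Delta h - \tfrac12|\Delta\pi|.
\]
Moreover $|\pi(q) - \pi(w)| \le |\pi(p) - \pi(w)| + |\Delta\pi|$. Using $w$ in the maximum that
defines $e(q)$, we obtain
\[
e(q) \;\ge\; e(p) + \tfrac{\sqrt3}{2}\,\Delta h - \tfrac52|\Delta\pi|.
\]
Let $t := \|\sigma(p) - \sigma(q)\|_\infty$. Then $|\Delta\pi| \le 3t$ and $e(q) - e(p) \le 13t$, so
$\sqrt3\,\Delta h \le 26t + 15t = 41t$. Thus $\|p - q\|^2 \le (9 + 41^2/3)\,t^2 \le (24t)^2$.
\end{proof}

\paragraph{Signs.}
For $x \in X$, let $f_+(x) \in Y^+$ and $f_-(x) \in Y^-$ be points that minimize
$\|\sigma(\cdot) - \sigma(x)\|_\infty$ on the respective sheets, with ties broken arbitrarily.
Define $f_\pm(y) \in X^\pm$ for $y \in Y$ likewise. The two \emph{candidate pairs} of a point are
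\begin{equation}
\label{eq:candidates}
c_\pm(x) := \bigl(x, f_\pm(x)\bigr), \qquad c_\pm(y) := \bigl(f_\pm(y), y\bigr).
\end{equation}
An assignment $s$ of a sign $s_z \in \{+, -\}$ to each point $z$ of the disjoint union $X \sqcup Y$
selects the set
\[
R_s := \{\, c_{s_z}(z) : z \in X \sqcup Y \,\}.
\]
Every point occurs in its own selected pair, so $R_s$ is a correspondence.

\begin{lemma}[Good signs exist]
\label{lem:signs}
Some assignment $s$ has $\Dist(R_s) \le 97\mu$.
\end{lemma}

\begin{proof}
For each $z \in X \sqcup Y$, choose a partner $z'$ and let $s_z$ be the sign of a sheet containing
$z'$. By Lemma~\ref{lem:stable}, the signature of $z'$ is within $\mu$ of $\sigma(z)$. By
minimality, so is the signature of $f_{s_z}(z)$. These two points lie in one sheet and their
signatures are within $2\mu$ of each other, so Lemma~\ref{lem:locality} gives
$\|f_{s_z}(z) - z'\| \le 48\mu$. Each member of $R_s$ thus arises from a member of $R^*$ by moving
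one of its two points a distance at most $48\mu$. By the triangle inequality,
$\Dist(R_s) \le \mu + 2 \cdot 48\mu$.
\end{proof}

\section{The algorithm and the main theorem}
\label{sec:main}

Signatures, sheets and candidate pairs are defined for any $(a', b') \in Y \times Y$, whether or not
these points are partners of $a$ and $b$. The algorithm tries every choice.

\begin{algorithm}[ht]
\caption{Matching by signatures}
\label{alg:main}
\begin{algorithmic}[1]
\Require finite nonempty $X, Y \subset \R^2$, named so that $\diam X \ge \diam Y$
\If{$\diam X = 0$} \Return $X \times Y$ \EndIf
\State choose a diameter pair $(a, b)$ of $X$ and a frame for it
\For{each $(a', b') \in Y \times Y$}
  \State choose a frame for $(a', b')$
  \State compute the signatures, the sheets and the candidate pairs \eqref{eq:candidates}
  \State find by 2-SAT an assignment $s$ minimizing $\Dist(R_s)$, and record $R_s$
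\EndFor
\State \Return a recorded correspondence of least distortion
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Approximation in the plane]
\label{thm:main}
Given finite nonempty $X, Y \subset \R^2$ with $n = |X| + |Y|$, Algorithm~\ref{alg:main} performs
$O(n^4 \log n)$ arithmetic operations and outputs a correspondence $R$ satisfying
\[
\dGH(X, Y) \;\le\; \tfrac12\Dist(R) \;\le\; 97\,\dGH(X, Y).
\]
\end{theorem}

\begin{proof}
\emph{Ratio.} If $D = 0$, the output has distortion $0$. Otherwise the output is some $R_s$, hence a
correspondence, and the left inequality follows. In some iteration $a'$ and $b'$ are partners of $a$
and $b$. By Lemma~\ref{lem:signs}, that iteration records a correspondence of distortion at most
$97\mu$, which gives the right inequality.

\emph{Finding the signs.} Regard each $s_z$ as a Boolean variable, and let $\theta \ge 0$. For all
distinct $z, w \in X \sqcup Y$ and all signs $i, j$ such that $c_i(z)$ and $c_j(w)$ have discrepancy
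greater than $\theta$, form the clause $(s_z \ne i) \vee (s_w \ne j)$. An assignment $s$ satisfies
these $O(n^2)$ clauses if and only if $\Dist(R_s) \le \theta$. The minimum of $\Dist(R_s)$ is one of
the $O(n^2)$ discrepancies between candidate pairs. Sorting these values and running a binary search
with a linear-time 2-SAT solver yields a minimizing $s$ in $O(n^2 \log n)$ operations.

\emph{Time.} The diameters take $O(n^2)$ operations. In each iteration, one scan of a point's own
set gives its signature and its sheets, and one scan of the other set gives its candidates. These
scans take $O(n^2)$ operations in all. So each of the at most $n^2$ iterations costs
$O(n^2 \log n)$.
\end{proof}

\begin{remark}[The model and the earlier bounds]
\label{rem:constants}
Operations are exact and include comparisons and square roots, which the algorithm of
\citet{Majhi2026} also needs for its distances and frames. Our count is
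$O(\varepsilon^{-1} n^6 \log(2 + D/\delta_{\min}))$ for every $\varepsilon \in (0, 1]$. The constant
$K_0$ in that paper depends on parameters, but it exceeds $97$ for every permitted choice of them:
in the notation used there, $K_0 > 8\rho \ge 16\sqrt{E_s}$ and $E_s > 4a\,e_s > 96$. So
Theorem~\ref{thm:main} contains the earlier approximation guarantee in full.
\end{remark}

\section{Open questions}
\label{sec:open}

\paragraph{Bijections.}
Different points may select the same candidate, so $R_s$ need not be a bijection when $|X| = |Y|$.
The argument therefore does not settle the bijective problem left open by \citet{Majhi2026}, which
on the line has a $2$-approximation \citep{HP2005}.

\paragraph{The ratio and the dimension.}
We chose the penalty $2$ for ease of calculation, and we do not know the best ratio achievable in
polynomial time. Planarity is needed only for the sheets and Lemma~\ref{lem:locality}: the steep
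unit vectors form two arcs, one for each sign. In $\R^3$ they form a connected band, and a further
idea seems necessary.

\end{document}
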